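\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
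\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\title{A short proof of the moderate deviation principles and laws of the iterated logarithm for geometric functionals in the sparse regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakihara and Tsunoda recently obtained moderate deviation principles and Strassen-type laws of the iterated logarithm for statistics of isolated $k$-point configurations in the sparse regime.
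We give a short, self-contained proof of their theorems, covering the measure-valued and the vector-valued statistics and both Poisson and binomial input.
The proof rests on two elementary exponential estimates: a Bernstein-type bound for local scores and a bound for disjoint occurrences.
It needs neither martingales nor concentration inequalities for empirical processes.
\end{abstract}

\section{Introduction}

Random geometric graphs and complexes are the basic probabilistic models for the shape of a point cloud.
One places about $n$ random points in $[0,1]^d$ and joins those that lie within a distance of order $r_n$.
In the sparse regime $nr_n^d\to0$, most points lie in small components, and the natural statistics are sums over isolated groups of $k$ points.
For laws of large numbers and central limit theorems for component counts see \cite{Pen}, and for concentration inequalities see \cite{Bac}.

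Rare fluctuations are the subject of large deviation theory \cite{DZ}.
Random elements $Y_n$ of a space carrying a topology and a $\sigma$-field satisfy the large deviation principle (LDP) with speed $a_n\to\infty$ and rate function $I$ if
\begin{equation}\label{eq:ldp}
-\inf_{\inte A}I\le\liminf_{n\to\infty}\frac{\log\Pb(Y_n\in A)}{a_n}
\le\limsup_{n\to\infty}\frac{\log\Pb(Y_n\in A)}{a_n}\le-\inf_{\cl A}I
\end{equation}
for all measurable $A$. The rate function is good if its level sets are compact.
When $Y_n$ is a centered statistic, normalized on a scale between its standard deviation and its mean, one speaks of a moderate deviation principle (MDP).

Hirsch and Owada \cite{HO} proved LDPs for sums over isolated $k$-point sets and for the associated empirical measures.
Sakihara and Tsunoda \cite{ST} then proved the corresponding MDPs, on the whole moderate range, and laws of the iterated logarithm (LILs).
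Theirs is the only earlier proof that we know of.
For the MDP it passes through two auxiliary random measures, a covariance formula, a spatial martingale decomposition and a truncated contraction argument, and it imports exponential moment bounds from \cite{HO}.
For the LIL it splits the oscillation between terms of a geometric subsequence into four kinds of error.
The last of these is controlled by Bousquet's inequality, a maximal version of Adamczak's inequality and sub-gamma chaining.

This paper gives a simpler proof of the main results of \cite{ST}, namely Theorems 2.1 and 2.5 and Corollaries 2.4 and 2.6 there.
The main point is that the isolation condition keeps the number of contributing sets in any cube of side $r_n$ bounded by a constant.
This gives a Bernstein-type bound in a few lines (Proposition~\ref{prop:bern}), and the bound applies directly to the statistic, to its restriction to any region, and to the difference of two statistics.
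Three further choices shorten the argument.
\begin{itemize}
\item We cut space into blocks whose side is a large fixed multiple of $r_n$. To leading order such a block contributes only when it holds exactly $k$ points, so its Laplace transform can be read off. Test functions of linear growth are allowed from the start, and the vector-valued results need no truncation.
\item We bound the effect of adding points to a binomial sample by a sum over disjoint groups of points. The resulting inequality (Proposition~\ref{prop:disjoint}) compares both the means and the tails of the Poisson and binomial models, for all test functions at once.
\item For the LIL we use a subsequence whose consecutive ratios tend to $1$. The oscillations in between are then $o(\sqrt{\rho_n})$, where $\rho_n$ is the order of the variance, and a single crude $L^p$ bound on increments is enough to show this.
\end{itemize}

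We now place these tools in the literature.
Applying H\"older's inequality to independent subfamilies goes back to Hoeffding \cite{Hoe}; see also Janson \cite{Jan04}.
It is combined with the bound on the number of isolated sets in \cite[Proposition 3.6]{ST}, where it is applied to martingale differences, and Proposition~\ref{prop:bern} is a martingale-free form of that estimate.
Blocks separated by corridors are due to Bernstein \cite{Ber}; much larger blocks are used in \cite{HO,ST}.
The disjointness argument is a weighted form of the lemma of Erd\H{o}s and Tetali \cite{ET} and Janson \cite{Jan90}, surveyed in \cite{JR}.
The description of the sets affected by new points, and the way the dilation condition (H6) below is used, are as in \cite{ST}.
Our maximal inequality is Kolmogorov's dyadic argument (compare \cite{Mor}), and the subsequences are classical.
Deducing a measure-valued LIL from an MDP follows Baryshnikov et al.\ \cite{BESY} and \cite{ST}.
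Related MDPs and LILs appear in \cite{ERS,Kre} for the critical regime and in \cite{SchT,AK} for Poisson $U$-statistics.

Section~\ref{sec:model} contains the model and the statements.
The MDPs are proved in Section~\ref{sec:mdp} and the LILs in Section~\ref{sec:lil}.
Appendix~\ref{sec:tools} states the textbook results that we quote. No result of \cite{HO} or \cite{ST} is used.

\section{Model and main results}\label{sec:model}

\subsection{Model}

Fix integers $d,k\ge2$ and $m\ge1$.
On $[0,1]^d$, write $\cP_n$ for a Poisson process of intensity $n$ and $\cB_n$ for a set of $n$ independent uniform points.
The radii $r_n>0$ satisfy
\[
\rho_n:=n^kr_n^{d(k-1)}\to\infty,\qquad nr_n^d\to0 .
\]
Put $E:=[0,\infty)^m$. We are given a measurable map $H=(h^{(1)},\dots,h^{(m)})\colon(\R^d)^k\to E$ with the following properties. Integrals in $\bfy$ are always over $(\R^d)^{k-1}$.
\begin{description}
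\item[\rm(H1)] Permuting the $k$ arguments does not change $H$.
\item[\rm(H2)] Translating all $k$ arguments by the same vector does not change $H$.
\item[\rm(H3)] For some $L>0$, $H$ vanishes on configurations of diameter greater than $L$.
\item[\rm(H4)] $\int e^{\bfa\cdot H(0,\bfy)}\one\{H(0,\bfy)\ne0\}\,d\bfy<\infty$ for all $\bfa\in\R^m$.
\item[\rm(H5)] $\int|\bfa\cdot H(0,\bfy)|\,d\bfy>0$ for all $\bfa\in\R^m\setminus\{0\}$.
\end{description}
Fix $t_1,\dots,t_m>0$, and enlarge $L$ so that it exceeds all of them.
The letter $\cY$ always denotes a set of $k$ points. For finite $\cX\subset\R^d$ and $\cY\subset\cX$, let
\[
G(\cY,\cX):=\bigl(h^{(i)}(\cY)\,\one\{\dist(\cY,\cX\setminus\cY)\ge t_i\}\bigr)_{i\le m},
\qquad G_n(\cY,\cX):=G(\cY/r_n,\cX/r_n).
\]
The statistics of interest are
\[
\kappa_n(\cX):=\sum_{\cY\subset\cX}\one\{G_n(\cY,\cX)\ne0\}\,\delta_{G_n(\cY,\cX)},
\qquad T_n(\cX):=\sum_{\cY\subset\cX}G_n(\cY,\cX).
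\]
We view $\kappa_n$ in the space $\cM(E)$ of finite signed measures on $E$ and write $\pair f\nu:=\int f\,d\nu$.
The maps $\nu\mapsto\pair f\nu$ with $f$ bounded and measurable generate the $\tau$-topology and a $\sigma$-field $\cG_\tau$.
A bar denotes centering: $\ol X:=X-\Ex X$.

Define a measure $\tau$ on $E$, which is finite by (H4), and a matrix $\Gamma$, which is invertible by (H5), by
\[
\tau(A):=\frac1{k!}\Leb\{\bfy:H(0,\bfy)\in A\setminus\{0\}\},\qquad
\Gamma_{ij}:=\int_Eu_iu_j\,\tau(d\bfu).
\]
The rate functions are
\[
\Lambda(\nu):=\begin{cases}\frac12\int(d\nu/d\tau)^2\,d\tau&\text{if }\nu\ll\tau,\\ \infty&\text{otherwise,}\end{cases}
\qquad\quad I(\bfu):=\tfrac12\,\bfu\cdot\Gamma^{-1}\bfu .
\]
In all statements, $\cX_n$ stands for either $\cP_n$ or $\cB_n$.

\subsection{Main result: moderate deviation principles}

Let $b_n>0$ be any sequence with $b_n/\rho_n\to0$ and $b_n^2/\rho_n\to\infty$.

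\begin{theorem}[Measure-level MDP]\label{thm:mdp}
Under \textup{(H1)--(H5)}, the measures $b_n^{-1}\ol{\kappa_n(\cX_n)}$ satisfy \eqref{eq:ldp} in the $\tau$-topology for all $A\in\cG_\tau$, with speed $b_n^2/\rho_n$ and good rate function $\Lambda$.
\end{theorem}

\begin{corollary}[Vector-level MDP]\label{cor:mdp}
Under \textup{(H1)--(H5)}, the vectors $b_n^{-1}\ol{T_n(\cX_n)}$ satisfy \eqref{eq:ldp} for all Borel $A\subset\R^m$, with speed $b_n^2/\rho_n$ and good rate function $I$.
\end{corollary}

\subsection{Main result: laws of the iterated logarithm}\label{sec:lilstate}

For the LIL we take
\begin{equation}\label{eq:power}
r_n=n^{-\alpha/d}\quad\text{with }1<\alpha<\frac k{k-1},\qquad b_n=\sqrt{\rho_n\log\log\rho_n},
\end{equation}
so that $\rho_n=n^\beta$ with $\beta:=k-\alpha(k-1)\in(0,1)$. We also need regularity under dilations.
\begin{description}
\item[\rm(H6)] There is $C>0$ such that, for each $i$ and all $a<1$ close enough to $1$,
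\[
\int\Bigl(\bigl|h^{(i)}(0,\bfy)-h^{(i)}(0,a\bfy)\bigr|^2+\bigl|\one\{h^{(i)}(0,\bfy)=0\}-\one\{h^{(i)}(0,a\bfy)=0\}\bigr|\Bigr)d\bfy\le C(1-a).
\]
\end{description}

The processes are coupled as in \cite{Kre,ST}.
Take a Poisson process $\Pi$ of intensity $1$ on $\R^d$, and set
\[
W_n:=[0,n^{1/d}]^d,\qquad\cP_n:=n^{-1/d}(\Pi\cap W_n),\qquad N_n:=|\cP_n| .
\]
List the points of $\cP_n$ in uniformly random order.
Then $\cB_n$ consists of the first $n\wedge N_n$ of them and of $(n-N_n)^+$ further independent uniform points.
How the orders and the extra points are related for different $n$ plays no role.
Since the MDPs depend only on distributions, we use this coupling throughout the paper.

Finally, let $f_1,f_2,\dots$ be nonzero bounded Lipschitz functions on $E$ such that
\begin{equation}\label{eq:fq}
\sum_{q\ge1}\frac{\Lip(f_q)}{2^q\|f_q\|_\infty}<\infty
\end{equation}
and such that
\[
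d_{\cM}(\mu,\nu):=\sum_{q\ge1}\frac{|\pair{f_q}{\mu-\nu}|}{2^q\|f_q\|_\infty}
\]
is a metric on $\cM(E)$.

\begin{theorem}[Measure-level LIL]\label{thm:lil}
Assume \textup{(H1)--(H6)} and \eqref{eq:power}. With probability one, the $d_{\cM}$-accumulation points of $b_n^{-1}\ol{\kappa_n(\cX_n)}$ are exactly the measures $\nu$ with $\Lambda(\nu)\le1$.
\end{theorem}

\begin{corollary}[Vector-level LIL]\label{cor:lil}
Assume \textup{(H1)--(H6)} and \eqref{eq:power}. With probability one, the accumulation points of $b_n^{-1}\ol{T_n(\cX_n)}$ are exactly the vectors $\bfu$ with $I(\bfu)\le1$. For $m=1$ and either sign, almost surely
\[
\limsup_{n\to\infty}\frac{\pm\ol{T_n(\cX_n)}}{\sqrt{2\rho_n\log\log\rho_n}}=\Bigl(\frac1{k!}\int H(0,\bfy)^2\,d\bfy\Bigr)^{1/2}.
\]
\end{corollary}

\begin{remark}
The hypotheses of the LILs are slightly weaker than in \cite{ST}.
There, (H6) also bounds the $p$-th power of the difference for every $p>2$.
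Moreover, the $f_q$ are taken to be $C^1$ with $\|\nabla f_q\|_\infty\le Cq^\gamma\|f_q\|_\infty$, which implies \eqref{eq:fq} because $E$ is convex.
\end{remark}

\begin{remark}[Applications]
The component counts of geometric graphs and \v{C}ech complexes in \cite[Section 2.4]{ST} are instances of Corollaries~\ref{cor:mdp} and~\ref{cor:lil}, with $h^{(i)}$ the indicator of an isomorphism type.
The Morse critical points considered there obey a different isolation rule. They are not a special case of the theorems above, and we do not treat them.
\end{remark}

\subsection{General notation}

Constants $C,c>0$ do not depend on $n$ and may change between occurrences.
We write $B(x,s)$ for the closed ball, and call the lexicographically first point $\ell(\cY)$ of $\cY$ its \emph{anchor}.
Put $v_n:=n^{1/d}r_n$, so that $v_n\to0$ and $\rho_n=nv_n^{d(k-1)}$. We only consider $n$ with $v_n\le1$.

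For $f\colon E\to\R$ let $\wt f(\bfu):=f(\bfu)\one\{\bfu\ne0\}$, and let $w(\bfu):=(1+\|\bfu\|)\one\{\bfu\ne0\}$.
Then $w(G(\cY,\cX))\le w(H(\cY))$, and (H4) gives
\begin{equation}\label{eq:expw}
\int e^{aw}\,d\tau<\infty\qquad\text{for all }a>0 .
\end{equation}
Let $\cF$ be the space of measurable $f$ for which $|\wt f|$ is at most a multiple of $w$.
It contains the bounded measurable functions and the Lipschitz functions, and $\cF\subset L^2(\tau)$.
Finally, let
\[
\chi(x):=e^x-1-x,\qquad\psi(x):=x^2e^{|x|}.
\]
Note that $0\le\chi\le\psi$, that $\psi$ increases with $|x|$, and that $\psi(\lambda x)\le\lambda^2\psi(x)$ for $|\lambda|\le1$.

\section{Proof of the moderate deviation principles}\label{sec:mdp}

We first derive the MDPs from two lemmas, which are proved in Sections~\ref{sec:poisson} and~\ref{sec:binomial}.

\begin{lemma}\label{lem:laplace}
For $f\in\cF$ and every positive sequence $\lambda_n\to0$,
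\[
\lim_{n\to\infty}\frac1{\lambda_n^2\rho_n}\log\Ex\exp\bigl(\lambda_n\pair f{\ol{\kappa_n(\cP_n)}}\bigr)=\frac12\int f^2\,d\tau .
\]
\end{lemma}

\begin{lemma}\label{lem:depoisson}
Let $D_n:=\int w\,d|\kappa_n(\cP_n)-\kappa_n(\cB_n)|$. Then $\Ex D_n\le C\sqrt{\rho_n}$ and
\[
\Pb(D_n>x)\le e^{-x/2}+2e^{-cnx^2/\rho_n^2}\qquad\text{for }0<x\le\rho_n .
\]
\end{lemma}

The second lemma is applied through the inequality
\begin{equation}\label{eq:compare}
\bigl|\pair f{\ol{\kappa_n(\cP_n)}}-\pair f{\ol{\kappa_n(\cB_n)}}\bigr|\le D_n+\Ex D_n\qquad\text{if }|\wt f|\le w .
\end{equation}

\begin{proposition}\label{prop:finite}
For $\bff\in\cF^Q$, the vectors $b_n^{-1}\pair\bff{\ol{\kappa_n(\cX_n)}}$ satisfy the LDP in $\R^Q$ with speed $b_n^2/\rho_n$ and good rate function
\[
I_\bff(\bfu):=\sup_{\bfa\in\R^Q}\Bigl(\bfa\cdot\bfu-\frac12\int(\bfa\cdot\bff)^2\,d\tau\Bigr).
\]
Moreover, with $\cK_a:=\{\Lambda\le a\}$,
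\begin{equation}\label{eq:levels}
\{I_\bff\le a\}=\{\pair\bff\nu:\nu\in\cK_a\}\qquad\text{for }0\le a<\infty .
\end{equation}
\end{proposition}

\begin{proof}
For $\cP_n$, apply Lemma~\ref{lem:laplace} with $f=\bfa\cdot\bff$ and $\lambda_n=b_n/\rho_n$, and then the G\"artner--Ellis theorem (A3).
By Lemma~\ref{lem:depoisson}, $\Ex D_n=o(b_n)$, and for each $\delta>0$,
\[
\frac{\rho_n}{b_n^2}\log\Pb(D_n>\delta b_n)\le o(1)-\min\Bigl\{\frac{\delta\rho_n}{2b_n},\frac{c\delta^2n}{\rho_n}\Bigr\}\to-\infty .
\]
So \eqref{eq:compare} and (A4) give the same LDP for $\cB_n$.

Suppose that $\bfu=\int\bff h\,d\tau$ with $h\in L^2(\tau)$, and let $h_0$ be the orthogonal projection of $h$ onto the span of the coordinates of $\bff$.
Then also $\bfu=\int\bff h_0\,d\tau$, and completing the square gives $I_\bff(\bfu)=\frac12\int h_0^2\,d\tau\le\frac12\int h^2\,d\tau$.
The vectors of this form make up a subspace of $\R^Q$.
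If $\bfu$ lies outside it, choose $\bfa$ orthogonal to the subspace with $\bfa\cdot\bfu\ne0$.
Then $\bfa\cdot\bff=0$ $\tau$-almost everywhere, so $I_\bff(\bfu)=\infty$. This proves \eqref{eq:levels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdp} and Corollary~\ref{cor:mdp}]
The corollary is the case $\bff(\bfu)=\bfu$ of Proposition~\ref{prop:finite}.
For the theorem we write out the usual projective limit argument.
The sets $O_{\bff,\delta}:=\{\nu:\|\pair\bff\nu\|<\delta\}$, with $\bff$ a finite family of bounded measurable functions, form a neighborhood base at $0$.
If $\nu\in\inte A$, then $\nu+O_{\bff,\delta}\subset A$ for some $\bff$ and $\delta$.
Since $I_\bff(\pair\bff\nu)\le\Lambda(\nu)$ by \eqref{eq:levels}, the lower bound follows from Proposition~\ref{prop:finite}.

The set $\cK_a$ is the image of a closed ball of $L^2(\tau)$ under $h\mapsto h\tau$.
This map is continuous from the weak topology to the $\tau$-topology, so $\cK_a$ is compact and $\Lambda$ is good.
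Now let $0\le a<\inf_{\cl A}\Lambda$; if there is no such $a$, the upper bound is trivial.
The compact set $\cK_a$ is disjoint from the closed set $\cl A$, so $\cK_a+O_{\bff,\delta}$ is disjoint from $A$ for some $\bff$ and $\delta$.
By \eqref{eq:levels}, the map $\nu\mapsto\pair\bff\nu$ sends $A$ into the closed set of points at distance at least $\delta$ from $\{I_\bff\le a\}$.
Proposition~\ref{prop:finite} therefore bounds the upper limit in \eqref{eq:ldp} by $-a$. Let $a\uparrow\inf_{\cl A}\Lambda$.
\end{proof}

\subsection{The Poisson case}\label{sec:poisson}

We begin with two counting facts. Call $\cY\subset\cX$ a \emph{$v$-cluster} of $\cX$ if $G(\cY/v,\cX/v)\ne0$.

\begin{lemma}\label{lem:count}
\textup{(i)} For every $R>0$ there is an integer $M_R\ge1$ such that, for all $v>0$ and all finite $\cX$, a ball of radius $Rv$ meets at most $M_R$ $v$-clusters of $\cX$.

\textup{(ii)} Let $\Phi\ge0$ be measurable, symmetric and translation invariant on $(\R^d)^k$. For Borel $U\subset\R^d$,
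\begin{equation}\label{eq:mecke}
\Ex\sum_{\cY\subset\Pi,\ \ell(\cY)\in U}\Phi(\cY/v)=\Leb(U)\,v^{d(k-1)}\cdot\frac1{k!}\int\Phi(0,\bfy)\,d\bfy .
\end{equation}
Keeping only those $\cY$ for which $\Pi\setminus\cY$ meets $B(\ell(\cY),s)$ multiplies the expectation by at most $(2s)^d$.
\end{lemma}

For $\Phi=\wt f\circ H$, the last factor in \eqref{eq:mecke} is $\int f\,d\tau$.

\begin{proof}
(i) The clusters in question lie in the concentric ball of radius $(R+L)v$.
Cover this ball by $C_R$ pieces of diameter less than $v\min_it_i$, where $C_R$ does not depend on $v$.
A piece that meets a cluster contains no point of $\cX$ outside that cluster, and so at most $k$ points of $\cX$.
Hence the clusters use at most $kC_R$ points altogether, and $M_R=(kC_R)^k$ will do.

(ii) In the Mecke formula (A1), substitute $\bfx=(x,x+vy_1,\dots,x+vy_{k-1})$ and integrate over $x$ first.
The additional condition contributes the factor $\Pb(\Pi\cap B(0,s)\ne\emptyset)\le(2s)^d$.
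\end{proof}

Put $M:=2M_{\sqrt d}$. A measurable real function $g(\cY,\cX)$, defined for locally finite $\cX$ and $\cY\subset\cX$, is a \emph{score at scale $v$} if it has the following two properties.
\begin{description}
\item[\rm(S1)] It vanishes unless $\diam\cY\le Lv$ and $\cY$ lies in a fixed bounded set, and it depends only on $\cY$ and $\cX\cap B(\ell(\cY),2Lv)$.
\item[\rm(S2)] For each $\cX$, a cube of side $v$ contains the anchors of at most $M$ sets $\cY$ with $g(\cY,\cX)\ne0$.
\end{description}
With $s_0:=\lceil4L+1\rceil$ and $A_0:=s_0^dM$, define
\[
S(g):=\sum_{\cY\subset\Pi}g(\cY,\Pi),\qquad V(g):=\Ex\sum_{\cY\subset\Pi}\psi\bigl(A_0\,g(\cY,\Pi)\bigr).
\]

\begin{proposition}\label{prop:bern}
Let $g$ be a score at any scale, with $V(g)<\infty$. For $|\lambda|\le1$ and $p\ge1$,
\[
\log\Ex e^{\lambda\ol{S(g)}}\le\lambda^2V(g),\qquad\bigl\|\ol{S(g)}\bigr\|_{L^p}\le C_p\sqrt{1+V(g)},
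\]
where $C_p$ depends only on $p$.
\end{proposition}

\begin{proof}
Write $S(g)=\sum_{z\in\Z^d}\xi_z$, where $\xi_z$ collects the terms anchored in $v(z+[0,1)^d)$.
By (S1) the sum is finite, and $\xi_z$ depends only on the points of $\Pi$ in $v(z+[-2L,2L+1)^d)$.
So the $\xi_z$ are independent within each of the $s_0^d$ residue classes modulo $s_0$.
H\"older's inequality over the classes, together with $\log\Ex e^{\ol X}\le\Ex e^X-1-\Ex X=\Ex\chi(X)$, gives
\[
\log\Ex e^{\lambda\ol{S(g)}}\le s_0^{-d}\sum_z\log\Ex e^{\lambda s_0^d\ol{\xi_z}}\le\lambda^2\sum_z\Ex\psi(s_0^d\xi_z).
\]
By (S2), $|\xi_z|$ is at most $M$ times the largest modulus of one of its terms.
Thus $\psi(s_0^d\xi_z)$ is at most the sum of $\psi(A_0g)$ over these terms, which proves the first bound.
Taking $\lambda=\pm(1+V(g))^{-1/2}$ gives $\Ex\exp\bigl(|\ol{S(g)}|/\sqrt{1+V(g)}\bigr)\le2e$, and the second bound follows.
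\end{proof}

Our statistics have this form: $\pair f{\kappa_n(\cP_n)}=S(g_{n,f})$, where
\[
g_{n,f}(\cY,\cX):=\one\{\cY\subset W_n\}\,\wt f\bigl(G(\cY/v_n,(\cX\cap W_n)/v_n)\bigr).
\]
By Lemma~\ref{lem:count}(i), $g_{n,f}$ is a score at scale $v_n$, and so is $g_{n,f}^U:=g_{n,f}\one\{\ell(\cY)\in U\}$ for any Borel set $U$.
By \eqref{eq:mecke} and \eqref{eq:expw}, with $C=\int\psi(A_0w)\,d\tau$,
\begin{equation}\label{eq:V}
V(g_{n,f}^U)\le C\rho_n\frac{\Leb(U\cap W_n)}n\qquad\text{if }|\wt f|\le w .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
After rescaling $f$ and $\lambda_n$, we may assume that $|\wt f|\le w$.
Write $v=v_n$, $\lambda=\lambda_n$ and $\sigma^2=\int f^2\,d\tau$, and fix $R>4L$.
A \emph{block} is a cube $Rvz+[0,Rv)^d$, $z\in\Z^d$, that is contained in $W_n$. Its \emph{core} is $Rvz+[2Lv,(R-2L)v)^d$.
Since $r_n\to0$, the union $U$ of the cores satisfies $\Leb(U)/n\to\vartheta_R:=(1-4L/R)^d$.
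Split $S:=S(g_{n,f})$ as $S'+S''$, according to whether the anchor lies in $U$ or not.

\emph{Step} 1: \emph{the cores.}
In this step, implied constants may depend on $R$.
By (S1), the contribution of a core depends only on the points in its block.
So $S'$ is a sum of independent copies of the contribution $\zeta$ of one core $U_0$.
If the block of $U_0$ holds at most $k$ points, then at most one set $\cY$ anchored in $U_0$ has $H(\cY/v)\ne0$, and it satisfies all the isolation conditions. In this case
\begin{equation}\label{eq:oneset}
\chi(\lambda\zeta)=\sum_{\cY\subset\Pi,\ \ell(\cY)\in U_0}\chi\bigl(\lambda\wt f(H(\cY/v))\bigr).
\end{equation}
If the block holds more than $k$ points, then $\Pi\setminus\cY$ meets $B(\ell(\cY),\sqrt dRv)$ for every $\cY$ in this sum.
Moreover, by Lemma~\ref{lem:count}(i), both sides of \eqref{eq:oneset} always lie between $0$ and $\lambda^2\sum_{\ell(\cY)\in U_0}\psi\bigl(M_{\sqrt dR}\,w(H(\cY/v))\bigr)$.
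Put $\mu:=\Leb(U_0)v^{d(k-1)}$, which tends to $0$. Lemma~\ref{lem:count}(ii) gives
\[
\Ex\chi(\lambda\zeta)=\mu\Bigl(\int\chi(\lambda f)\,d\tau+O(\lambda^2v^d)\Bigr)=\lambda^2\mu\Bigl(\frac{\sigma^2}2+o(1)\Bigr),
\]
where the last step is dominated convergence, using $\lambda^{-2}\chi(\lambda f)\le\psi(f)$.
Also $\Ex|\zeta|=O(\mu)$ by \eqref{eq:mecke}, so
\[
\log\Ex e^{\lambda\ol\zeta}=\log\bigl(1+\lambda\Ex\zeta+\Ex\chi(\lambda\zeta)\bigr)-\lambda\Ex\zeta=\Ex\chi(\lambda\zeta)+O(\lambda^2\mu^2).
\]
Write $\cL(X):=\log\Ex e^{\ol X}$. Summing over the blocks, we obtain, for every positive sequence $\lambda\to0$,
\begin{equation}\label{eq:cores}
\cL(\lambda S')=\lambda^2\rho_n\bigl(\vartheta_R\sigma^2/2+o(1)\bigr).
\end{equation}

\emph{Step} 2: \emph{the corridors.}
The functional $\cL$ is convex by H\"older's inequality. Hence, for $0<\eps<1$,
\begin{align*}
\cL(\lambda S)&\le(1-\eps)\,\cL\bigl(\lambda S'/(1-\eps)\bigr)+\eps\,\cL(\lambda S''/\eps),\\
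\cL\bigl((1-\eps)\lambda S'\bigr)&\le(1-\eps)\,\cL(\lambda S)+\eps\,\cL\bigl(-(1-\eps)\lambda S''/\eps\bigr).
\end{align*}
By Proposition~\ref{prop:bern} and \eqref{eq:V}, the last term in each line is at most $C\eps^{-1}\lambda^2\rho_n(1-\vartheta_R+o(1))$ for large $n$, with $C$ independent of $R$ and $\eps$.
Divide by $\lambda^2\rho_n$ and use \eqref{eq:cores}.
Letting $n\to\infty$ and then $R\to\infty$, we see that the lower and upper limits of $\cL(\lambda S)/(\lambda^2\rho_n)$ lie between $(1-\eps)\sigma^2/2$ and $(1-\eps)^{-1}\sigma^2/2$.
Let $\eps\to0$.
\end{proof}

\subsection{The binomial case}\label{sec:binomial}

Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]^d$. For a set $J$ of indices put $X_J:=\{X_l:l\in J\}$, and let $[j]:=\{1,\dots,j\}$.

\begin{proposition}\label{prop:disjoint}
For $0\le i\le j$, the variable $D:=\int w\,d|\kappa_n(X_{[j]})-\kappa_n(X_{[i]})|$ satisfies
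\[
\log\Ex e^D\le C(j-i)(jr_n^d)^{k-1}(1+jr_n^d),
\]
where $C$ does not depend on $i$, $j$ or $n$.
\end{proposition}

\begin{proof}
Write $r=r_n$. Consider all pairs $\omega=(J,l)$ with $J\subset[j]$, $|J|=k$ and $i<l\le j$; we allow $l\in J$.
Call $J\cup\{l\}$ the \emph{support} of $\omega$, and put
\[
w_\omega:=w(H(X_J/r))\,\one\{\dist(X_l,X_J)\le Lr\}.
\]
Call a family of pairs \emph{disjoint} if their supports are pairwise disjoint. The variables $w_\omega$ in a disjoint family are independent.

Say that $X_J$ is \emph{changed} if its terms in $\kappa_n(X_{[j]})$ and in $\kappa_n(X_{[i]})$ differ, the latter being $0$ when $J\not\subset[i]$.
A changed set is an $r$-cluster of $X_{[i]}$ or of $X_{[j]}$.
It either contains a new point $X_l$, $l>i$, or loses one of its isolation conditions to such a point; in both cases $\dist(X_l,X_J)\le Lr$.
Select one such pair $\omega=(J,l)$ for each changed set. Then $D\le2\sum w_\omega$, where the sum is over the selected pairs.

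If the supports of two selected pairs $(J,l)$ and $(J',l')$ intersect, then $X_{J'}$ meets $B(\ell(X_J),3Lr)$.
By Lemma~\ref{lem:count}(i), each selected pair therefore overlaps at most $M':=2M_{3L}$ selected pairs, itself included.
A greedy coloring splits the selected pairs into $M'$ disjoint families, and the heaviest of these, $\cD_0$, satisfies $D\le2M'\sum_{\omega\in\cD_0}w_\omega$.
With $y_\omega:=e^{2M'w_\omega}-1\ge0$, expanding the product gives
\[
e^D\le\prod_{\omega\in\cD_0}(1+y_\omega)\le\sum_{\cD\text{ disjoint}}\ \prod_{\omega\in\cD}y_\omega .
\]
The last sum runs over all disjoint families, selected or not, so its index set is deterministic. By independence,
\[
\Ex e^D\le\sum_{\cD\text{ disjoint}}\ \prod_{\omega\in\cD}\Ex y_\omega\le\prod_\omega(1+\Ex y_\omega)\le\exp\Bigl(\sum_\omega\Ex y_\omega\Bigr).
\]
There are at most $(j-i)j^{k-1}$ pairs with $l\in J$, and each has $\Ex y_\omega\le k!\,r^{d(k-1)}\int e^{2M'w}\,d\tau$.
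There are at most $(j-i)j^k$ pairs with $l\notin J$, and for these, integrating out $X_l$ gives an extra factor of at most $k(2Lr)^d$.
Now use \eqref{eq:expw}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:depoisson}]
Given $N_n=j$, the pair $(\cP_n,\cB_n)$ has the law of $(X_{[j]},X_{[n]})$.
Put $\Delta:=|N_n/n-1|$. Since $nr_n^d\le1$, Jensen's inequality and Proposition~\ref{prop:disjoint} give
\[
\Ex[D_n\mid N_n]\le\log\Ex[e^{D_n}\mid N_n]\le C\rho_n\Delta(1+\Delta)^k .
\]
We have $\Ex\Delta^2=1/n$ and $\sup_n\Ex(1+\Delta)^{2k}<\infty$.
The Cauchy--Schwarz inequality thus yields $\Ex D_n\le C\rho_n/\sqrt n\le C\sqrt{\rho_n}$.
Next, let $0<x\le\rho_n$. For a small constant $c_0\in(0,1]$, the right-hand side above is at most $x/2$ on the event $\{\Delta\le c_0x/\rho_n\}$.
Markov's inequality then gives $\Pb(D_n>x)\le e^{-x/2}+\Pb(\Delta>c_0x/\rho_n)$, and (A2) bounds the last term.
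\end{proof}

\section{Proof of the laws of the iterated logarithm}\label{sec:lil}

From now on \eqref{eq:power} and (H6) are in force, so the speed in the MDP is $\log\log\rho_n=\log\log n+O(1)$.
We treat measures and vectors together by working in the sequence space $\ell^1$, with norm $\|\cdot\|_1$.
Let $\varphi_1,\varphi_2,\dots$ be functions on $E$ and $c_1,c_2,\dots$ positive numbers with
\begin{equation}\label{eq:cq}
|\varphi_q(0)|+\Lip(\varphi_q)\le c_q,\qquad\sum_qc_q<\infty .
\end{equation}
In particular, $|\wt\varphi_q|\le c_qw$. Put
\[
\Theta(\nu):=(\pair{\varphi_q}\nu)_{q\ge1},\qquad Z_n=(Z_{n,q})_{q\ge1}:=\Theta\bigl(\ol{\kappa_n(\cP_n)}\bigr),\qquad K:=\Theta(\cK_1).
\]
The set $K$ is convex and contains $0$.
It is compact in $\ell^1$, because on the weakly compact ball $\{\int h^2\,d\tau\le2\}$ the $q$-th coordinate of $\Theta(h\tau)$ is weakly continuous and bounded by $Cc_q$.
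We shall prove that, almost surely,
\begin{align}
\lim_{n\to\infty}\dist(Z_n/b_n,K)&=0,\label{eq:upper}\\
\liminf_{n\to\infty}\|Z_n/b_n-\bfu\|_1&=0\qquad\text{for all }\bfu\in K.\label{eq:lower}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:lil} and Corollary~\ref{cor:lil}]
For large $n$ we have $b_n\ge n^{\beta/2}$ and $nb_n^2/\rho_n^2\ge n^{1-\beta}$.
So Lemma~\ref{lem:depoisson} gives $\sum_n\Pb(D_n>\delta b_n)<\infty$ for every $\delta>0$, and $D_n+\Ex D_n=o(b_n)$ almost surely.
By \eqref{eq:compare} and \eqref{eq:cq}, statements \eqref{eq:upper} and \eqref{eq:lower} remain true with $\cB_n$ in place of $\cP_n$.
In both models, then, $K$ is almost surely the set of accumulation points of $\Theta(b_n^{-1}\ol{\kappa_n(\cX_n)})$.

For the theorem take $\varphi_q=f_q/(2^q\|f_q\|_\infty)$. Then \eqref{eq:cq} holds by \eqref{eq:fq}, and $\Theta$ embeds $(\cM(E),d_{\cM})$ isometrically in $\ell^1$.
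For the corollary take $\varphi_q(\bfu)=u_q$ for $q\le m$ and $\varphi_q=0$ for $q>m$. Then \eqref{eq:levels} identifies $K$ with $\{I\le1\}$.
When $m=1$ this is the interval $[-\sqrt{2\Gamma},\sqrt{2\Gamma}]$, and the last assertion follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

Both \eqref{eq:upper} and \eqref{eq:lower} use the following consequence of the finite-dimensional MDP.

\begin{lemma}\label{lem:prob}
For each $\delta>0$ there is $a>1$ such that, for each $\bfu\in K$ and all large $n$,
\[
\Pb\bigl(\dist(Z_n/b_n,K)>3\delta\bigr)\le(\log n)^{-a},\qquad
\Pb\bigl(\|Z_n/b_n-\bfu\|_1\le3\delta\bigr)\ge(\log n)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $s_Q:=\sum_{q>Q}c_q$ and $\lambda:=b_n/\rho_n$. By convexity, Proposition~\ref{prop:bern} and \eqref{eq:V},
\[
\Ex\exp\Bigl(\frac\lambda{s_Q}\sum_{q>Q}|Z_{n,q}|\Bigr)\le\sum_{q>Q}\frac{c_q}{s_Q}\,\Ex e^{\lambda|Z_{n,q}|/c_q}\le2e^{C\lambda^2\rho_n},
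\]
with $C$ independent of $Q$. Hence $\Pb(\sum_{q>Q}|Z_{n,q}|>\delta b_n)\le2(\log\rho_n)^{C-\delta/s_Q}$.
Fix $Q$ so large that this is $O((\log n)^{-2})$ and that $\sum_{q>Q}|u_q|\le\delta$ for all $\bfu\in K$.
Outside an event of probability $O((\log n)^{-2})$, discarding the coordinates beyond $Q$ then changes the distance from $Z_n/b_n$ to any point of $K$ by at most $2\delta$.

Apply Proposition~\ref{prop:finite} to $\bff=(\varphi_1,\dots,\varphi_Q)$. By \eqref{eq:levels}, the projection of $K$ to $\R^Q$ is $\{I_\bff\le1\}$.
Since $I_\bff$ is good, its infimum over the closed set of points at distance at least $\delta$ from $\{I_\bff\le1\}$ is greater than $1$.
Since $I_\bff$ is homogeneous of degree $2$, its infimum over an open $\delta$-ball centered in $\{I_\bff\le1\}$ is less than $1$.
The two claims now follow from the upper and lower bounds of the LDP.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{eq:upper}}{(4.2)}}

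The oscillations of $Z_n$ are controlled by one estimate, which is the only place where (H6) is used.
Let $\theta:=\frac14\min\{\alpha/d,\ \alpha-1,\ \beta\}$, so that $0<4\theta<1$.

\begin{lemma}\label{lem:osc}
For $p>1/\theta$ and integers $1\le h\le n$,
\[
\Bigl\|\max_{0\le i\le h}\|Z_{n+i}-Z_n\|_1\Bigr\|_{L^p}\le C_p\sqrt{\rho_n}\,(h/n)^\theta .
\]
\end{lemma}

\begin{proof}
\emph{Step} 1: \emph{a single increment.}
Let $n<n'\le2n$ and $\eps:=(n'-n)/n$. We claim that
\begin{equation}\label{eq:incr}
\bigl\|\,\|Z_{n'}-Z_n\|_1\bigr\|_{L^p}\le C_p\sqrt{\rho_n}\,\eps^\theta .
\end{equation}
Write $v=v_n$, $v'=v_{n'}$ and $a=v'/v=(1+\eps)^{-(\alpha-1)/d}$, so that $\max\{\frac12,1-\eps\}\le a<1$.
The quantities $r_n$, $v^d$ and $\rho_n^{-1}$ are negative powers of $n$. Because $1/n\le\eps\le1$,
\begin{equation}\label{eq:small}
\max\{\eps,\ r_n,\ v^d,\ \rho_n^{-1}\}\le\eps^{4\theta}.
\end{equation}
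Let $f=\varphi_q/c_q$ and $g:=g_{n',f}-g_{n,f}$; the constants below do not depend on $q$.
A cube of side $v$ lies in a ball of radius $\sqrt d\,v'$, so $g$ is a score at scale $v$ by the choice of $M$.
It vanishes unless $\ell(\cY)\in W_{n'}$, and
\begin{equation}\label{eq:dom}
|g(\cY,\Pi)|\le2\max\bigl\{w(H(\cY/v)),\,w(H(\cY/v'))\bigr\}.
\end{equation}

Call $\cY$ \emph{regular} if $\ell(\cY)\in W^-:=[Lv,n^{1/d}-Lv]^d$ and $\Pi\setminus\cY$ does not meet $B(\ell(\cY),2Lv)$.
We have $\Leb(W_{n'}\setminus W^-)\le n(\eps+2dLr_n)$.
By \eqref{eq:dom} and Lemma~\ref{lem:count}(ii), the irregular sets therefore contribute at most $C\rho_n(\eps+r_n+v^d)$ to $\Ex\sum_\cY g^2$.
For a regular set, neither the windows nor the isolation conditions matter, and $g=\wt f(H(\cY/v'))-\wt f(H(\cY/v))$.
By \eqref{eq:mecke} at scale $v'$, the regular sets contribute at most
\[
\rho_n\int\bigl|\wt f(H(0,\bfy))-\wt f(H(0,a\bfy))\bigr|^2\,d\bfy\le C\rho_n(1-a)\le C\rho_n\eps .
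\]
For $a$ near $1$, this bound on the integral follows from (H6) and the inequality
\[
|\wt f(\bfu)-\wt f(\bfu')|\le\|\bfu-\bfu'\|+\bigl|\one\{\bfu=0\}-\one\{\bfu'=0\}\bigr| .
\]
For the remaining $a$ it holds with a larger $C$, because the integral is bounded uniformly in $a\in[\frac12,1]$.

Together with \eqref{eq:small}, these estimates give $\Ex\sum_\cY g^2\le C\rho_n\eps^{4\theta}$.
On the other hand, $\Ex\sum_\cY g^2e^{2A_0|g|}\le C\rho_n$ by \eqref{eq:dom}, \eqref{eq:mecke} and \eqref{eq:expw}.
The Cauchy--Schwarz inequality yields $V(g)\le C\rho_n\eps^{2\theta}$, and $1\le\rho_n\eps^{2\theta}$ by \eqref{eq:small}.
Proposition~\ref{prop:bern} now gives $\|Z_{n',q}-Z_{n,q}\|_{L^p}\le C_pc_q\sqrt{\rho_n}\,\eps^\theta$. Summing over $q$ proves \eqref{eq:incr}.

\emph{Step} 2: \emph{the maximum.}
The binary expansion of $i\le h$ writes $Z_{n+i}-Z_n$ as a sum of increments $Z_{n+(j+1)2^s}-Z_{n+j2^s}$ with $(j+1)2^s\le h$, using at most one for each $s\ge0$.
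For a given $s$ there are at most $h2^{-s}$ such increments.
Bound the $p$-th power of the largest by the sum of the $p$-th powers, and apply \eqref{eq:incr} and $\rho_{2n}\le2\rho_n$.
The norm in the lemma is then at most
\[
C_p\sqrt{\rho_n}\sum_{s\ge0:\ 2^s\le h}(h2^{-s})^{1/p}(2^s/n)^\theta\le C_p\sqrt{\rho_n}\,(h/n)^\theta,
\]
because $\theta>1/p$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Fix $\delta>0$, take $a>1$ from Lemma~\ref{lem:prob}, choose $\eta\in(1/a,1)$, and let $n_j:=\lceil\exp(j^\eta)\rceil$.
Since $\sum_j(\log n_j)^{-a}<\infty$, almost surely $\dist(Z_{n_j}/b_{n_j},K)\le3\delta$ for all large $j$.
Moreover, $n_{j+1}/n_j-1=O(j^{\eta-1})$, so Lemma~\ref{lem:osc} gives, for large $j$,
\[
\Ex\Bigl[\Bigl(\rho_{n_j}^{-1/2}\max_{n_j\le n\le n_{j+1}}\|Z_n-Z_{n_j}\|_1\Bigr)^p\Bigr]\le C_p\,j^{-p\theta(1-\eta)} .
\]
This is summable if $p$ is large, so the variable in parentheses tends to $0$ almost surely.
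Hence, uniformly for $n_j\le n\le n_{j+1}$,
\[
\frac{Z_n}{b_n}=\frac{b_{n_j}}{b_n}\cdot\frac{Z_{n_j}}{b_{n_j}}+o(1).
\]
As $K$ is convex and contains $0$, multiplication by $b_{n_j}/b_n\le1$ does not increase the distance to $K$.
Thus $\limsup_n\dist(Z_n/b_n,K)\le3\delta$ almost surely. Let $\delta\to0$ along a sequence.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{eq:lower}}{(4.3)}}

\begin{proof}[Proof of \eqref{eq:lower}]
This time let $n_j:=j^j$, and let $U_j$ be the set of points within distance $2Lv_{n_j}$ of $W_{n_{j-1}}$.
Split $Z_{n_j}=Z_j'+Z_j''$, where $Z_j''$ is the centered contribution of the sets anchored in $U_j$.
By (S1), $Z_j'$ depends only on $\Pi\cap(W_{n_j}\setminus W_{n_{j-1}})$, so the $Z_j'$ are independent.
Since $\Leb(U_j)\le Cn_{j-1}\le Cn_j/j$, Proposition~\ref{prop:bern} and \eqref{eq:V}, applied to each $\varphi_q/c_q$, give
\[
\bigl\|\,\|Z_j''\|_1\bigr\|_{L^4}\le C\sqrt{1+\rho_{n_j}/j}\le C\sqrt{\rho_{n_j}/j}.
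\]
Fix $\delta>0$ and $\bfu\in K$. By Markov's inequality, $\Pb(\|Z_j''\|_1>\delta b_{n_j})=O(j^{-2})$.
Together with Lemma~\ref{lem:prob}, this gives
\[
\Pb\bigl(\|Z_j'/b_{n_j}-\bfu\|_1\le4\delta\bigr)\ge\frac1{j\log j}-O(j^{-2}),
\]
and the sum of these probabilities diverges.
By the two Borel--Cantelli lemmas, almost surely $\|Z_j''\|_1\le\delta b_{n_j}$ for all large $j$, and $\|Z_j'/b_{n_j}-\bfu\|_1\le4\delta$ for infinitely many $j$.
Hence $\liminf_n\|Z_n/b_n-\bfu\|_1\le5\delta$ almost surely.
Applying this to all rational $\delta>0$ and all $\bfu$ in a countable dense subset of $K$ proves \eqref{eq:lower}.
\end{proof}

\appendix
\section{Technical tools}\label{sec:tools}

Apart from elementary probability and functional analysis, the proofs use only the following results.

\begin{description}
\item[\rm(A1)] \emph{Mecke formula} \cite[Theorem 4.4]{LP}. For measurable $F\ge0$,
\[
\Ex\sum_{\cY\subset\Pi}F(\cY,\Pi\setminus\cY)=\frac1{k!}\int_{(\R^d)^k}\Ex F(\{x_1,\dots,x_k\},\Pi)\,d\bfx .
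\]
\item[\rm(A2)] \emph{Poisson tails} (see \cite[Lemma 1.2]{Pen}). If $N$ is Poisson with mean $n$ and $0<\eps\le1$, then $\Pb(|N-n|>\eps n)\le2e^{-n\eps^2/3}$.
\item[\rm(A3)] \emph{G\"artner--Ellis theorem} \cite[Theorem 2.3.6]{DZ}. Let $Y_n$ be random vectors in $\R^Q$ and $a_n\to\infty$.
Suppose that $a_n^{-1}\log\Ex e^{a_n\bfa\cdot Y_n}\to F(\bfa)$ for all $\bfa\in\R^Q$, where $F$ is finite and differentiable.
Then $Y_n$ satisfies the LDP with speed $a_n$ and good rate function $\bfu\mapsto\sup_\bfa(\bfa\cdot\bfu-F(\bfa))$.
\item[\rm(A4)] \emph{Exponential equivalence} \cite[Theorem 4.2.13]{DZ}. Suppose that $Y_n$ satisfies the LDP in $\R^Q$ with speed $a_n$ and a good rate function, and that $a_n^{-1}\log\Pb(\|Y_n-Y_n'\|>\delta)\to-\infty$ for all $\delta>0$.
Then $Y_n'$ satisfies the same LDP.
\end{description}

\begin{thebibliography}{99}

\bibitem{AK} R.~Adamczak and D.~Kutek. Exponential inequalities and laws of the iterated logarithm for multiple Poisson--Wiener integrals and Poisson $U$-statistics. arXiv:2408.04090.

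\bibitem{Bac} S.~Bachmann. Concentration for Poisson functionals: component counts in random geometric graphs. \emph{Stochastic Process. Appl.}, 126:1306--1330, 2016.

\bibitem{BESY} Yu.~Baryshnikov, P.~Eichelsbacher, T.~Schreiber, and J.~E. Yukich. Moderate deviations for some point measures in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:422--446, 2008.

\bibitem{Ber} S.~Bernstein. Sur l'extension du th\'eor\`eme limite du calcul des probabilit\'es aux sommes de quantit\'es d\'ependantes. \emph{Math. Ann.}, 97:1--59, 1927.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.

\bibitem{ERS} P.~Eichelsbacher, M.~Rai\v{c}, and T.~Schreiber. Moderate deviations for stabilizing functionals in geometric probability. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 51:89--128, 2015.

\bibitem{ET} P.~Erd\H{o}s and P.~Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms}, 1:245--261, 1990.

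\bibitem{HO} C.~Hirsch and T.~Owada. Large deviation principle for geometric and topological functionals and associated point processes. \emph{Ann. Appl. Probab.}, 33:4008--4043, 2023.

\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Jan90} S.~Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms}, 1:221--229, 1990.

\bibitem{Jan04} S.~Janson. Large deviations for sums of partly dependent random variables. \emph{Random Structures Algorithms}, 24:234--248, 2004.

\bibitem{JR} S.~Janson and A.~Ruci\'nski. The infamous upper tail. \emph{Random Structures Algorithms}, 20:317--342, 2002.

\bibitem{Kre} J.~Krebs. On the law of the iterated logarithm and strong invariance principles in stochastic geometry. \emph{Bernoulli}, 27:1695--1723, 2021.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

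\bibitem{Mor} F.~M\'oricz. Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 35:299--314, 1976.

\bibitem{Pen} M.~Penrose. \emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{ST} Y.~Sakihara and K.~Tsunoda. Moderate deviations and laws of the iterated logarithm for geometric functionals in the sparse regime. arXiv:2609.14923, 2026.

\bibitem{SchT} M.~Schulte and C.~Th\"ale. Moderate deviations on Poisson chaos. arXiv:2304.00876.

\end{thebibliography}

\end{document}
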